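\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The critical window without counting cocycles]{The critical window for cohomology of random $k$-complexes, without counting cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kahle and Pittel that the Betti number $\beta^{k-1}$ of a random $k$-dimensional complex is asymptotically Poisson in the critical window. In place of a union bound over cocycles we use a recursive inequality for the expected Betti number, which comes from two first moment computations. The hitting time theorem follows in every dimension. With one further lemma, the argument also works over the integers.
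\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{er} discovered in 1959 that the connectivity of a random graph is decided by its isolated vertices. For the graph $G(n,p)$ on $[n]=\{1,\dots,n\}$, whose edges are present independently with probability $p$, the result takes the following form; see also Stepanov \cite{st}. We write {\it w.h.p.}\ to mean ``with probability tending to $1$ as $n\to\infty$''.

\begin{theorem}[Erd\H{o}s--R\'enyi, Stepanov]\label{thm:ER}
Fix a real number $c$ and let $p=(\log n+c)/n$. Then w.h.p.\ the number of components of $G(n,p)$ exceeds the number of isolated vertices by one. The latter number has a Poisson limit with mean $e^{-c}$.
\end{theorem}

Bollob\'as and Thomason \cite{bt} proved a process version: if the edges arrive in random order, then w.h.p.\ the edge that covers the last isolated vertex also connects the graph.

Building on work of Linial and Meshulam \cite{lm} and of Meshulam and Wallach \cite{mw}, Kahle and Pittel \cite{kp} found analogues of both results for random simplicial complexes. Our purpose is to give a short, self-contained proof of their theorems.

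\subsection{Topological preliminaries}

Fix $k\ge2$. A {\it $j$-face} is a subset of $[n]$ of size $j+1$, and the {\it facets} of a $k$-face are the $(k-1)$-faces contained in it. We write $\tau+w$ and $\tau-u$ for the result of adding or removing a vertex. A {\it complex} $Y$ will always consist of all faces of dimension less than $k$, together with some set of $k$-faces. A $(k-1)$-face is {\it isolated} if it is not a facet of any $k$-face of $Y$.

Until Section \ref{sec:Z}, chains have coefficients in a field $\K$. In the case $\K=\Z/2$ of \cite{kp}, all signs and orientations may be ignored. Every complex has the same space of $(k-1)$-cycles, and $H(Y):=H_{k-1}(Y,\K)$ is the quotient of this space by the span of the boundaries $\partial\sigma$ of the $k$-faces $\sigma\in Y$. The cohomology $H^{k-1}(Y,\K)$ is dual to $H(Y)$, so the two have the same dimension, which we denote by $\beta(Y)=\beta^{k-1}(Y)$.

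Following \cite{hkp}, we call a $k$-face $\sigma$ {\it reducing} for $Y$ if $\partial\sigma$ is not a boundary in $Y$. Adding such a face to $Y$ lowers $\beta$ by one. A face that is reducing for $Y$ is also reducing for every complex contained in $Y$.

Fix a vertex $v$. For a chain $z$, let $vz$ be the cone over $z$ with apex $v$, to which faces containing $v$ contribute $0$. Then $\partial(vz)=z-v\partial z$. For each $(k-1)$-face $\tau$, let
$$
g_\tau\in H(Y)\quad\text{be the class of the cycle}\quad \partial(v\tau)=\tau-v\partial\tau .
$$
We need three facts about these classes.

\begin{itemize}
\item[(F1)] A cycle $z=\sum z_\tau\tau$ equals $\partial(vz)$, so its class is $\sum z_\tau g_\tau$. Hence the $g_\tau$ generate $H(Y)$, and $\sum_{\tau\subset\sigma}\pm g_\tau=0$ for each $k$-face $\sigma\in Y$.

\item[(F2)] We have $g_\tau\ne0$ exactly when $v\notin\tau$ and $\tau+v$ is reducing for $Y$.

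\item[(F3)] Let $I$ be the set of isolated faces not containing $v$. Boundaries have zero coefficients on $I$, so reading off these coefficients defines a map $\varphi:H(Y)\to\K^I$. It sends the $g_\tau$ with $\tau\in I$ to the standard basis. Hence $\varphi$ is onto, and $\beta(Y)\ge|I|$.
\end{itemize}

\subsection{The Linial--Meshulam and Meshulam--Wallach theorems}

In the random complex $Y(n,p)$ the $k$-faces are present independently with probability $p$. The following was proved in \cite{lm} for $k=2$ and in \cite{mw} for all $k$.

\begin{theorem}[Linial--Meshulam, Meshulam--Wallach]\label{thm:LM}
The probability that $H^{k-1}(Y(n,p),\Z/2)=0$ tends to $1$ if $np-k\log n\to\infty$, and to $0$ if $np-k\log n\to-\infty$.
\end{theorem}

The proofs go by {\it cocycle counting}. One takes a nontrivial cocycle of smallest support, and uses a coisoperimetric inequality to show that it excludes many $k$-faces from the complex. One then takes a union bound over the possible supports, with different estimates in different ranges of size. Kahle and Pittel refined these estimates to reach the window $np=k\log n+O(1)$.

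The simplest version of the method known to us is due to Cooley, Haxell, Kang and Spr\"ussel \cite{chks} and Cooley, Del Giudice, Kang and Spr\"ussel \cite{cdks}, who developed it for a related model. They use the fact that a minimal support is connected through faces of the complex itself, and they count the large supports by a breadth-first search. Newman and Paquette \cite{np} extended cocycle counting to integer coefficients. For $k=2$, {\L}uczak and Peled \cite{lp} had already treated the integers, with union bounds over configurations of ``bad'' edges. There is also a spectral method \cite{hkp2}, but it requires characteristic zero.

Hoffman, Kahle and Paquette \cite{hkp} introduced a softer argument: since each reducing face lowers $\beta$, such faces must soon become rare. This locates the threshold up to a constant factor.

\subsection{Main results}

We show that the softer argument can be made exact. The first result is the main theorem of \cite{kp}, where $\K=\Z/2$.

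\begin{theorem}\label{thm:main}
Fix $k\ge2$, a field $\K$ and a real number $c$. Let $Y\sim Y(n,p)$ with
$$
p=\frac{k\log n+c}{n},
$$
and let $X$ be the number of isolated faces of $Y$. Then w.h.p.\ $\beta^{k-1}(Y)=X$, and $\beta^{k-1}(Y)$ has a Poisson limit with mean $\lambda:=e^{-c}/k!$. In particular,
$$
\prob\bigl[H^{k-1}(Y,\K)=0\bigr]\to\exp(-e^{-c}/k!).
$$
\end{theorem}

Theorem \ref{thm:LM} follows from this by monotonicity.

Now let $\{Y(n,M)\}$ be the process in which the $k$-faces are added one at a time in uniformly random order. Call two $(k-1)$-faces adjacent if they are facets of a common $k$-face of the complex. The complex is {\it hypergraph connected} if this adjacency relation has a single component. Put
\begin{align*}
M_1&=\min\{M: Y(n,M)\text{ has no isolated face}\},\\
M_2&=\min\{M: Y(n,M)\text{ is hypergraph connected}\},\\
M_3&=\min\{M: H(Y(n,M))=0\}.
\end{align*}

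\begin{theorem}\label{thm:hit}
For every $k\ge2$ and every field $\K$, w.h.p.\ $M_1=M_2=M_3$.
\end{theorem}

Kahle and Pittel proved that $M_1=M_2$ for all $k$, and that $M_1=M_3$ for $k=2$ and $\K=\Z/2$. The second equality was extended to all $k$ in \cite{cdks}. We also recover the integral results of \cite{lp,np} in the window.

\begin{theorem}\label{thm:Z}
In the setting of Theorem \ref{thm:main}, w.h.p.\ $H_{k-1}(Y,\Z)\cong\Z^X$. Theorem \ref{thm:hit} also holds when $M_3$ is defined by integer homology.
\end{theorem}

Here is the idea. Write $b(t)=\E\,\beta(Y(n,t/n))$. By the soft argument, an upper bound on $b(t-1)$ bounds the probability that a given generator $g_\tau$ is nonzero at time $t$. On the other hand, all but a few generators can be expressed through those that meet a fixed set of $o(n)$ vertices. Together these give
$$
b(t)\le o(1)\cdot b(t-1)+(1+o(1))\binom nk e^{-t}.
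$$
The last term is asymptotically the expected number of isolated faces, and iterating the inequality shows that they account for all of $b(t)$. No minimal cocycles, coisoperimetric inequality, enumeration of supports or concentration bounds are needed. The only probabilistic result we quote is the method of moments.

Several ingredients are borrowed. Lemma \ref{lem:soft} is a form of the argument of \cite{hkp}; variants of it appear in \cite{lip,hs,lp}. The cone at a vertex is the device behind the coisoperimetric inequality of \cite{lm,mw}. The limit $b(k\log n+c)\to\lambda$ was obtained in \cite{sty} from cocycle counting. For flag complexes, Mehta \cite{me} combines the argument of \cite{hkp} with a bound on homology coming from a small vertex set. As far as we know, what is new here is Lemma \ref{lem:gen} and the recursion that it produces.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

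Give the $k$-faces independent birth times, uniform on $[0,n]$, and let $Y_t$ be the complex whose $k$-faces are those born by time $t$. Then $Y_t\sim Y(n,t/n)$. Put
$$
N=\binom nk,\qquad b(t)=\E\,\beta(Y_t),\qquad s(t)=\prob[\sigma\text{ is reducing for }Y_t].
$$
By symmetry, $s(t)$ does not depend on the $k$-face $\sigma$. We bound $s$ in terms of $b$, and then $b$ in terms of $s$.

\begin{lemma}\label{lem:soft}
For $1\le t\le n$,
$$
\frac1n\binom n{k+1}\,s(t)\le b(t-1).
$$
\end{lemma}

\begin{proof}
Let $W$ count the $k$-faces $\sigma$ that are born in $(t-1,t]$ and are reducing for $Y_t\setminus\{\sigma\}$. Each of them lowers $\beta$ by one when it is born, and $\beta$ never increases. So $W\le\beta(Y_{t-1})$. The complex $Y_t\setminus\{\sigma\}$ is contained in $Y_t$ and is independent of the birth time of $\sigma$. Hence each $\sigma$ is counted with probability at least $s(t)/n$. Now take expectations.
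\end{proof}

\begin{lemma}\label{lem:gen}
Let $a=\lceil n/\sqrt{\log n}\,\rceil$. Uniformly for $\frac12\log n\le t\le 2k\log n$,
$$
b(t)\le \frac{ka}{n}\,N s(t)+(1+o(1))Ne^{-t}.
$$
\end{lemma}

\begin{proof}
Write $Y=Y_t$ and $p=t/n$. Fix a set $A$ of $a$ vertices, and let $R$ be the set of $(k-1)$-faces that meet $A$. Thus $|R|\le kaN/n$.

For a set $S$ of $(k-1)$-faces, form $S^+$ by adding to $S$ every $\tau$ that lies in a $k$-face of $Y$ whose other $k$ facets all belong to $S$. By (F1), the generators indexed by $S^+$ lie in the span of those indexed by $S$. So if $U$ is the set of $(k-1)$-faces outside $R^{++}$, then $H(Y)$ is generated by the $g_\tau$ with $\tau\in R\cup U$. Let $m(Y)$ be the number of $\tau\in R\cup U$ with $g_\tau\neq0$. Then $\beta(Y)\le m(Y)$, and (F2) gives
\begin{equation}\label{eq:m}
\E\,m(Y)\le |R|\,s(t)+\E|U|.
\end{equation}

It remains to bound $\prob[\tau\in U]$ for a face $\tau$ disjoint from $A$. For each of the $n-k$ vertices $w\notin\tau$, let $E_w$ be the event that $\tau+w\in Y$ and that $\tau-u+w\in R^+$ for all $u\in\tau$. If $\tau\in U$, then no $E_w$ occurs.

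For $w\in A$, the event $E_w$ says only that $\tau+w\in Y$. For $w\notin A$, it says that
$$
\tau+w\in Y,\quad\text{and for each $u\in\tau$ there is $x\in A$ with }\ \tau-u+w+x\in Y,
$$
and each $k$-face mentioned here has $w$ as its only vertex outside $\tau\cup A$. The events $E_w$ therefore depend on disjoint sets of $k$-faces, so they are independent. Each has probability at least $p(1-ke^{-pa})$. Consequently
$$
\prob[\tau\in U]\le\exp\bigl(-(n-k)p(1-ke^{-pa})\bigr)\le\exp\bigl(-t+kp+kte^{-pa}\bigr).
$$
Since $pa\ge\frac12\sqrt{\log n}$ and $t\le2k\log n$, the right side is $(1+o(1))e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\binom n{k+1}=N(n-k)/(k+1)$, the two lemmas give
\begin{equation}\label{eq:rec}
b(t)\le\eps\, b(t-1)+(1+o(1))Ne^{-t},\qquad \eps:=\frac{k(k+1)a}{n-k}\to0,
\end{equation}
uniformly for $\frac12\log n\le t\le 2k\log n$. Now take $t=k\log n+c$, so that $Ne^{-t}\to\lambda$. Apply \eqref{eq:rec} $J=\lfloor\log n\rfloor$ times in succession, and finish with the trivial bound $b(t-J)\le N$. This yields
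\begin{equation}\label{eq:mean}
b(t)\le\eps^JN+(1+o(1))Ne^{-t}\sum_{j\ge0}(e\eps)^j=\lambda+o(1),
\end{equation}
because $\eps^J$ tends to zero faster than any power of $1/n$.

Two distinct $(k-1)$-faces lie in at most one common $k$-face. So, for fixed $r$, any $r$ distinct $(k-1)$-faces are all isolated with probability $(1-p)^{r(n-k)-O(1)}\sim e^{-rt}$. Hence
$$
\E\bigl[X(X-1)\cdots(X-r+1)\bigr]\to\lambda^r\qquad(r\ge1).
$$
By the method of moments \cite[Section 6.1]{jlr}, this implies that $X$ has a Poisson limit with mean $\lambda$.

Finally, the set $I$ in (F3) satisfies $\E|I|=(1-k/n)\,\E X\to\lambda$. In view of \eqref{eq:mean}, both $\beta(Y)-|I|$ and $X-|I|$ are nonnegative integers whose expectations tend to zero. Therefore w.h.p.\ $\beta(Y)=|I|=X$.
\end{proof}

\section{Proof of Theorem \ref{thm:hit}}\label{sec:hit}

The passage to the process is deterministic, much as in \cite{np}. Call a complex $Y$ {\it tame} if
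\begin{itemize}
\item[(a)] every $(k-1)$-cycle with zero coefficients on the isolated faces is a boundary;
\item[(b)] no $k$-face, whether in $Y$ or not, has two isolated facets;
\item[(c)] some $(k-1)$-face $\eta$ is disjoint from all isolated faces.
\end{itemize}

For $t=k\log n+c$, the complex $Y_t$ is w.h.p.\ tame. Indeed, w.h.p.\ $\beta(Y_t)=|I|$, so the surjection $\varphi$ of (F3) is injective, which gives (a). The expected number of $k$-faces violating (b) is $O(n^{k+1}e^{-2t})=O(n^{1-k})$. The expected number of isolated faces meeting a fixed $\eta$ is $O(1/n)$, which gives (c).

\begin{lemma}\label{lem:tame}
Let $Y$ be tame. Then (1) every complex $Y'\supseteq Y$ is tame, and (2) the non-isolated faces of $Y$ form a single component.
\end{lemma}

\begin{proof}
(1) Conditions (b) and (c) clearly pass to $Y'$. Let $z$ be a cycle with zero coefficients on the isolated faces of $Y'$. For each $\tau$ that is isolated in $Y$ but not in $Y'$, choose a $k$-face $\sigma_\tau\in Y'$ containing $\tau$. By (b), no other facet of $\sigma_\tau$ is isolated in $Y$. Subtracting suitable multiples of the $\partial\sigma_\tau$ from $z$ thus leaves a cycle with zero coefficients on all isolated faces of $Y$. That cycle is a boundary in $Y$, so $z$ is a boundary in $Y'$.

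(2) Let $\tau\ne\eta$ be non-isolated, and let $C$ be its component. Pick $w\in\eta\setminus\tau$ and $u\in\tau\setminus\eta$. No facet of $\sigma=\tau+w$ is isolated, so by (a) we have $\partial\sigma=\partial y$ for some $k$-chain $y$ in $Y$. Keep only those $k$-faces of $y$ whose facets lie in $C$. The boundary of the resulting chain is the part of $\partial\sigma$ that lies on $C$, so this part is a nonzero cycle. A nonzero cycle supported on the facets of $\sigma$ involves all of them, and hence $\tau-u+w\in C$. This face has one more vertex in $\eta$ than $\tau$ has. Repeating the step, we find that $\eta\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
A complex with an isolated face $\tau$ is not hypergraph connected, and every $k$-face containing $\tau$ is reducing for it. So $M_2\ge M_1$ and $M_3\ge M_1$.

Generate $\{Y(n,M)\}$ by adding the $k$-faces in order of birth, and let $t=k\log n+c$. With probability $1-\exp(-e^{-c}/k!)+o(1)$, the complex $Y_t$ is tame and has an isolated face. In that case $Y(n,M_1)$ contains $Y_t$, and so it is tame. As it has no isolated faces, its homology vanishes by (a), and it is hypergraph connected by Lemma \ref{lem:tame}(2). Hence
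$$
\liminf_{n\to\infty}\prob[M_1=M_2=M_3]\ge1-\exp(-e^{-c}/k!)
$$
for every $c$. Now let $c\to-\infty$.
\end{proof}

\noindent{\bf Note.} Lemma \ref{lem:tame}(2) also gives the remaining main result of \cite{kp}: in the window, w.h.p.\ the $(k-1)$-faces form one giant component together with $X$ isolated faces.

\section{Proof of Theorem \ref{thm:Z}}\label{sec:Z}

From now on the coefficients are integers, including in the definitions of $H(Y)$, of reducing faces, of $s(t)$ and of $m(Y)$. Facts (F1) and (F2), the surjectivity of $\varphi:H(Y)\to\Z^I$, the inequality \eqref{eq:m} and the bound on $\E|U|$ hold with the same proofs. The one difficulty is that a reducing face need not lower the rank of $H(Y)$. We get around this with the classical pigeonhole bound for distinct subset sums, which replaces the determinant bounds on torsion used in \cite{hkp,lp,np}.

\begin{lemma}\label{lem:chain}
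Let $\sigma_1,\dots,\sigma_\ell$ be $k$-faces such that each $\sigma_i$ is reducing for $Y\cup\{\sigma_1,\dots,\sigma_{i-1}\}$. Then $\ell\le C_k\,m(Y)$, where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Write $m=m(Y)$, and let $h_i\in H(Y)$ be the class of $\partial\sigma_i$. If $m=0$, then $H(Y)=0$ and $\ell=0$, so assume that $m\ge1$. No $h_i$ is an integer combination of $h_1,\dots,h_{i-1}$. Therefore the $2^\ell$ subset sums of the $h_i$ are distinct.

Each $g_\tau$ with $\tau\in R^{++}$ is a signed sum of at most $k^2$ generators indexed by $R$. So each $h_i$ is a signed sum of at most $D=(k+1)k^2$ terms, taken from the $m$ nonzero generators indexed by $R\cup U$. A subset sum is then a sum of at most $D\ell$ terms from a list of $2m$ elements, with repetition allowed. It follows that
$$
2^\ell\le\binom{D\ell+2m}{2m}\le\Bigl(e\Bigl(1+\frac{D\ell}{2m}\Bigr)\Bigr)^{2m}.
$$
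Thus $x=\ell/(2m)$ satisfies $2^x\le e(1+Dx)$, which bounds $x$ in terms of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Redefine $b(t)=\E\,m(Y_t)$. Lemma \ref{lem:gen} continues to hold, by \eqref{eq:m}. In the proof of Lemma \ref{lem:soft}, the faces counted by $W$ satisfy the hypothesis of Lemma \ref{lem:chain} with $Y=Y_{t-1}$, so $W\le C_k\,m(Y_{t-1})$. Hence \eqref{eq:rec} holds with $C_k\eps$ in place of $\eps$. Since $m\le N$, we obtain \eqref{eq:mean} as before, that is, $\E\,m(Y_t)\le\lambda+o(1)$ for $t=k\log n+c$.

The generators define a surjection $\Z^m\to H(Y_t)$, where $m=m(Y_t)$, and $\varphi$ maps $H(Y_t)$ onto $\Z^I$. So $m\ge|I|$, and comparing expectations shows that w.h.p.\ $m=|I|=X$. A surjection between free abelian groups of the same finite rank is an isomorphism. Applied to the composite $\Z^m\to\Z^I$, this shows that w.h.p.\ $\varphi$ is an isomorphism, which is the first assertion.

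In particular $Y_t$ is w.h.p.\ tame over $\Z$. The rest of Section \ref{sec:hit} applies unchanged, because the nonzero coefficients of $\partial\sigma$ are $\pm1$.
\end{proof}

\end{document}
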